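\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fsl}{\mathfrak{sl}}
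\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GK}{GKdim}

\begin{document}

\title[Bargmann models for reductive pairs]{Faithful and minimal Bargmann models for the Racah algebra of a reductive pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Racah algebra of rank $n-2$ is the centralizer of the diagonal $\fsl_2$ in $\cU(\fsl_2)^{\otimes n}$. De Bie, Iliev and Vinet realized it by differential operators in $n-2$ variables. We extend their theorem to the centralizer $\cU(\fg)^K$ of an arbitrary reductive pair, and in particular to tensor powers of any semisimple Lie algebra. The realization has polynomial coefficients and uses as many variables as there are missing labels. It is faithful for all complex values of the Casimirs. No faithful realization has fewer variables, even if meromorphic coefficients are allowed. For generic values of the Casimirs there is no realization of any kind by such operators in fewer variables.
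\end{abstract}

\maketitle

\section{Introduction}

\subsection{Racah algebra and missing labels}
The higher rank Racah algebra $\cR_n$ is generated by the intermediate Casimirs in $\cU(\fsl_2)^{\otimes n}$, see \cite{DGVV} and the survey \cite{DIVV}. Its rank $n-2$ counts the labels that are needed, besides the total spin, to describe a coupling of $n$ representations. In \cite[Theorem 3.5]{DIV}, De Bie, Iliev and Vinet used the Bargmann realization of $\fsl_2$ to represent $\cR_n$ by differential operators with polynomial coefficients in $n-2$ variables. These operators were later expressed through a realization of $\fsl_{n-1}$ in \cite{DVV}. Other realizations, by difference operators and by Jacobi operators, appear in \cite{DV,LP,CPoV}.

By \cite{CGPV}, $\cR_n$ is the full centralizer of the diagonal $\fsl_2$. It is therefore a member of the family of algebras
\[
\cA=\cU(\fg)^K,
\]
where $K\subset G$ are connected complex reductive groups. We may and will assume that $\fk$ contains no nonzero ideal of $\fg$. The algebra $\cA$ governs the multiplicities in the restriction from $G$ to $K$. Its centre is generated by the Casimirs of $\fg$ and $\fk$ \cite{Kn}. The role of the rank is played by the number of missing labels \cite{PS},
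\begin{equation}\label{d}
d=\tfrac12\left(\dim\fg-\rk\fg-\dim\fk-\rk\fk\right).
\end{equation}
Presentations of $\cA$ are available only in special cases, such as $\cR_n$ and the tensor square of $\fsl_3$ \cite{CPV}.

\subsection{A model for every reductive pair}
Fixing the values of all Casimirs of $\fg$ and $\fk$ gives a quotient $\cA_\eta$ of $\cA$, labelled by a pair $\eta$ of complex weights. The theorem of \cite{DIV} raises three questions. Does $\cA_\eta$ always have a polynomial realization in $d$ variables? Is anything lost in that realization? Could fewer variables suffice? We answer them for every pair $(G,K)$.

The construction follows \cite{DIV}. We let $\cA$ act on the highest weight vectors for $\fk$ in the Borel--Weil realization of $\fg$, and we use homogeneity to remove $\rk\fk$ further variables. The main difficulty is to prove that no extra relations appear at special values of $\eta$.

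Several earlier results are close to ours. For trivial $K$, our Theorems \ref{model}, \ref{faithful} and \ref{field} reduce to Conze's embedding of the central quotients of $\cU(\fg)$ in a Weyl algebra \cite{Con}. The work of Knop \cite{Kn} and Losev \cite{Lo} on invariant moment maps implies that the classical limit of $\cA_\eta$ is a domain. We need to know in addition that the symbols of the model separate the elements of this domain. We prove both facts together by varying a stability condition, a technique familiar from quiver varieties \cite{Na}. Zero divisors and skew fields of the related reduction algebras were studied by Khoroshkin and Ogievetsky \cite{KO}. Lower bounds on the number of variables are classical for operators with algebraic coefficients, see \cite[Corollary 7.7]{Bav} and the work of Joseph and Resco discussed there. Finally, Tikaradze \cite{Ti} proved generic simplicity for quantum Hamiltonian reductions with a flat moment map and a free action on its generic fibres.

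\subsection{Contributions and organization}
For every pair $(G,K)$ and every complex $\eta$ we prove the following.
\begin{itemize}
\item The algebra $\cA_\eta$ has an explicit realization by differential operators with polynomial coefficients in $d$ variables (Theorem \ref{model}).
\item This realization is faithful (Theorem \ref{faithful}), and the skew field of fractions of $\cA_\eta$ is the $d$-th Weyl skew field (Theorem \ref{field}).
\item Every faithful realization by differential operators with meromorphic coefficients needs at least $d$ variables (Theorem \ref{minimal}).
\item If $\eta$ is generic, then $\cA_\eta$ is simple, so that the same bound holds without assuming faithfulness (Theorem \ref{simple}).
\end{itemize}
For $\cA=\cR_n$ the first item is the theorem of \cite{DIV}. The other three go beyond it already in that case.

Section 2 fixes the notation and Section 3 contains the construction. We determine the kernel of the model in Section 4 and its skew field in Section 5. Section 6 deals with the lower bounds.

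\section{Preliminaries}

Let $G$ be a connected complex reductive algebraic group and $K$ a closed connected reductive subgroup. If an ideal $\mathfrak i$ of $\fg$ lies in $\fk$, it only contributes the centre of $\cU(\mathfrak i)$ as a tensor factor of $\cU(\fg)^K$. This factor disappears when the Casimirs are fixed. Hence nothing is lost by our standing assumption that \emph{$\fk$ contains no nonzero ideal of $\fg$}.

Choose Borel subgroups $B_K=T_KN_K$ of $K$ and $B=TN$ of $G$ with $T_K\subset T$ and $N_K\subset N$. Let $B^-=TN^-$ be opposite to $B$, and let $\fh_K\subset\fh$ be the Lie algebras of the tori. Put
\[
r=\rk\fk,\qquad \fa=\fh^*\oplus\fh_K^*,\qquad \ell=\dim\fa .
\]
Formula \eqref{d} then reads $d=\dim N-\dim N_K-r$.

The group $L=K\times G$ acts on $\mC[G]$ by $((\kappa,g')f)(g)=f(\kappa^{-1}gg')$. Let $\cD(G)$ be the algebra of algebraic differential operators on $G$. Left translation identifies $\cU(\fg)$ with the operators that commute with right translations, so
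\[
\cA=\cU(\fg)^K=\cD(G)^L .
\]

We view $\eta=(\lambda,\mu)\in\fa$ as the character $(X,Y)\mapsto\mu(X)-\lambda(Y)$ of the Borel subalgebra $\fb_K\oplus\fb^-$ of $\fl$. Highest weights for $\fl$ always refer to this convention. The centre $Z(\fl)$ of $\cU(\fl)$ acts on highest weight vectors of weight $\eta$ by a character $\chi_\eta$. Let $I_\eta$ be the ideal of $\cA$ generated by the images of the elements $z-\chi_\eta(z)$, $z\in Z(\fl)$, and put
\[
\cA_\eta=\cA/I_\eta .
\]
Thus the Casimirs of $\fg$ and $\fk$ are given their values at the highest weights $\lambda$ and $\mu$. Every choice of complex values arises in this way.

Let $\Lambda\subset\fa$ be the character lattice of $T_K\times T$. For $\eta\in\Lambda$, the \emph{harmonics} of weight $\eta$ are the elements of
\[
\cH_\eta=\{f\in\mC[G]\;:\;f(b^{-1}gb')=\mu(b)\lambda(b')^{-1}f(g)\ \text{ for } b\in B_K,\ b'\in B^-\}.
\]
This is an $\cA$-module, and $\Sigma=\{\eta\in\Lambda:\cH_\eta\neq0\}$ is a semigroup of dominant weights.

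The Poincar\'e--Birkhoff--Witt filtration gives $\gr\cA=R:=\mC[\fg^*]^K$. Let $J\subset R$ be the ideal generated by the homogeneous elements of positive degree in $\mC[\fg^*]^G$ and $\mC[\fk^*]^K$. It has $\ell$ homogeneous generators. Choose a homogeneous basis of a graded complement of $J$ in $R$ and lift it to $\cA$. Let $E$ be the span of the lifts, and $E_j$ the span of those of degree at most $j$. Each homogeneous element of $J$ is the leading term of an element of $I_\eta$. Induction on the degree therefore gives, for all $j$ and $\eta$,
\begin{equation}\label{span}
\cA_{\le j}\subset E_j+I_\eta .
\end{equation}

All algebra homomorphisms are unital, and $\Frac$ denotes the skew field of fractions of a Noetherian domain.

\section{The Bargmann model}

\subsection{Construction of the model}
For $\lambda\in\fh^*$, extend a function $\phi$ on $N$ locally to the open set $NTN^-$ by $gtg'\mapsto\phi(g)\lambda(t)^{-1}$. Left translation then gives the realization
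\[
(\pi_\lambda(X)\phi)(g)=\frac{d}{ds}\Big|_{s=0}\phi\big(g\,e^{-s(\Ad_g^{-1}X)_{\fn}}\big)+\lambda\big((\Ad_g^{-1}X)_{\fh}\big)\phi(g),\qquad X\in\fg,
\]
by operators with polynomial coefficients on $N$. The subscripts refer to the decomposition $\fg=\fn\oplus\fh\oplus\fn^-$. The first order part of $\pi_\lambda(X)$ comes from the action of $G$ on $G/B^-\supset N$.

The next lemma takes the place of the Cauchy--Kovalevskaia isomorphism of \cite{DIV}.

\begin{lemma}\label{coord}
The quotient $N_K\backslash N$ is an affine space of dimension $d+r$. It has coordinates that are weight vectors for conjugation by $T_K$, and their weights span $\fh_K^*$.
\end{lemma}

\begin{proof}
A proper $T_K$-stable subalgebra of $\fn$ has a strictly larger normalizer, which is again $T_K$-stable. We can thus pass from $\fn_K$ to $\fn$ by adjoining weight vectors $X_1,\dots,X_{d+r}$, each normalizing the subalgebra obtained before it. The map
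\[
N_K\times\mC^{d+r}\to N,\qquad (g,t)\mapsto g\,e^{t_1X_1}\cdots e^{t_{d+r}X_{d+r}},
\]
is an isomorphism of varieties and provides the coordinates.

Up to sign, every nonzero weight of $\fg/\fk$ is the weight of some $X_j$. An element of $\fh_K$ annihilated by these weights therefore centralizes a $K$-stable complement $\mathfrak q$ of $\fk$. The centralizer of $\mathfrak q$ in $\fk$ is an ideal of $\fg$, so it is zero.
\end{proof}

Fix any such coordinates. Name them $w_1,\dots,w_r$, of weights $-\gamma_i$, and $y_1,\dots,y_d$, of weights $-\beta_j$, in such a way that the $\gamma_i$ form a basis of $\fh_K^*$. The functions annihilated by $\pi_\lambda(\fn_K)$ are the functions of $(w,y)$, and $H\in\fh_K$ acts on them by
\begin{equation}\label{cartan}
\pi_\lambda(H)=\lambda(H)-\sum_{i}\gamma_i(H)w_i\partial_{w_i}-\sum_{j}\beta_j(H)y_j\partial_{y_j}.
\end{equation}

\subsection{Description of the algebra in the new variables}
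Define rational numbers $c_{ji}$, complex numbers $k_i$ and new variables $u_1,\dots,u_d$ by
\[
\beta_j=\sum_i c_{ji}\gamma_i,\qquad \lambda|_{\fh_K}-\mu=\sum_i k_i\gamma_i,\qquad u_j=y_j\prod_i w_i^{-c_{ji}} .
\]
We work near $w=(1,\dots,1)$ with principal branches, and we write $w^k=\prod_i w_i^{k_i}$.

The field $F=\mC(w,y)^{T_K}$ is generated by the invariant Laurent monomials. These are the $u^b$ with $b\in\mZ^d$ and $\sum_jb_jc_{ji}\in\mZ$ for all $i$. A basis of this lattice of exponents gives monomials $v_1,\dots,v_d$ with $F=\mC(v_1,\dots,v_d)$. The algebra generated by $F$ and the $u_j\partial_{u_j}$ is
\[
\cD_F=F[\partial_{v_1},\dots,\partial_{v_d}].
\]
If the $c_{ji}$ are integers, we can take $v=u$.

\begin{theorem}\label{model}
For every $\eta=(\lambda,\mu)\in\fa$, the formula
\begin{equation}\label{gauge}
\pi_\lambda(a)\big(w^k\varphi(u)\big)=w^k\,(\rho_\eta(a)\varphi)(u),\qquad a\in\cA,
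\end{equation}
defines a homomorphism $\rho_\eta$ from $\cA$ to the algebra of differential operators with polynomial coefficients in $u_1,\dots,u_d$. It vanishes on $I_\eta$. The operator $\rho_\eta(a)$ lies in $\cD_F$, depends polynomially on $\eta$ and has order at most $\deg a$. It preserves the space
\[
\Pi_k=\operatorname{span}\Big\{u^b\;:\;b\in\mZ_{\ge0}^d,\ \ k_i-\sum_jb_jc_{ji}\in\mZ_{\ge0}\text{ for all }i\Big\}.
\]
\end{theorem}

\begin{proof}
By \eqref{cartan}, the functions $w^k\varphi(u)$ are exactly the local solutions of
\[
\pi_\lambda(\fn_K)\phi=0,\qquad \pi_\lambda(H)\phi=\mu(H)\phi\quad(H\in\fh_K).
\]
Since $\cA$ commutes with $\fk$, it acts on these solutions. It also acts on the solutions that are polynomial in $(w,y)$, and these correspond to $\Pi_k$. The extension of a solution to $NTN^-$ is a highest weight vector of weight $\eta$ for $\fl$, so $I_\eta$ acts by zero.

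On functions of $(w,y)$, the element $a$ acts by a differential operator with coefficients polynomial in $w$, $y$ and $\lambda$. Write it with Laurent monomials in $w$ on the left and the Euler operators $w_i\partial_{w_i}$ on the right. Evaluating \eqref{gauge} at $w=1$ shows that $\rho_\eta(a)$ is obtained by the substitution
\begin{equation}\label{recipe}
w_i\partial_{w_i}\mapsto k_i-\sum_jc_{ji}u_j\partial_{u_j},\qquad w_i\mapsto1,\qquad y_j\mapsto u_j,\qquad\partial_{y_j}\mapsto\partial_{u_j}.
\end{equation}
This proves polynomiality and the bound on the order. We can also write the operator as a sum of Laurent monomials in $(w,y)$ times polynomials in all the Euler operators. It commutes with \eqref{cartan}, so only invariant monomials occur. Hence $\rho_\eta(a)\in\cD_F$.
\end{proof}

Let $g(u)\in N$ be a point with coordinates $w=1$, $y=u$. For $f\in\cH_\eta$ put $\tilde f(u)=f(g(u))$, so that $f|_N=w^k\tilde f(u)$. The map $f\mapsto\tilde f$ is injective on $\cH_\eta$, respects products, and intertwines the action of $\cA$ with $\rho_\eta$.

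\begin{lemma}\label{harm}
The semigroup $\Sigma$ is Zariski dense in $\fa$. Every nonzero element of $F$ has the form $\tilde s_1/\tilde s_2$ with $s_1,s_2\in\cH_\theta$ for some $\theta\in\Sigma$.
\end{lemma}

\begin{proof}
Let $f$ be a rational function on $G$ that is an eigenvector of $B_K\times B^-$. The nonzero ideal $\{s\in\mC[G]:sf\in\mC[G]\}$ contains an eigenvector by the Lie--Kolchin theorem. So $f$ is a quotient of two harmonics. Applying this to the elements of $F$, which have weight zero, gives the second claim.

It also applies to $w_i$, of weight $(0,-\gamma_i)$, and to the function $gtg'\mapsto\lambda(t)^{-1}$, of weight $(\lambda,\lambda|_{\fh_K})$, for each character $\lambda$ of $T$. Hence $\Sigma$ spans $\fa$. A semigroup containing a basis is Zariski dense.
\end{proof}

\subsection{The case of tensor products}\label{tensor}
Let $K$ be semisimple and embedded diagonally in $G=K^n$, with $n\geq2$. Then $\cA$ is the diagonal centralizer in $\cU(\fk)^{\otimes n}$ and
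\[
d=(n-1)\dim N_K-\rk\fk .
\]
Every positive root of $\fk$ occurs $n-1$ times in $\fn/\fn_K$, so we can take the simple roots for the $\gamma_i$. The $c_{ji}$ are then nonnegative integers. Hence $v=u$, and $\Pi_k$ is finite-dimensional.

For $\fk=\fsl_2$, take $\lambda=(-2\nu_1,\dots,-2\nu_n)$. In the $i$-th factor, $\pi_\lambda$ is spanned by the Bargmann operators
\[
\partial_{x_i},\qquad x_i\partial_{x_i}+\nu_i,\qquad x_i^2\partial_{x_i}+2\nu_ix_i .
\]
With $w=x_1-x_2$ and $y_j=x_{j+2}-x_{j+1}$, formula \eqref{gauge} is the gauge transformation of \cite{DIV}, and $\rho_\eta$ is the realization of \cite[Theorem 3.5]{DIV}. Here $k$ and the $\nu_i$ may be any complex numbers. With $|\nu|=\sum_i\nu_i$, the ideal $I_\eta$ is generated by
\[
C_i-\nu_i(\nu_i-1)\quad(1\le i\le n),\qquad C_{[n]}-(k+|\nu|)(k+|\nu|-1).
\]

For $\fk=\fsl_3$ and $n=2$, a point of $N$ is a pair $(g_1,g_2)$ of unitriangular matrices. Let $w_1,w_2,y$ be the entries of $g_2^{-1}g_1$ in positions $(1,2)$, $(2,3)$, $(1,3)$. We obtain a model of the centralizer studied in \cite{CPV} in the single variable $u=y/(w_1w_2)$.

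\section{The kernel of the model}

\subsection{Symbols}
Let $a\in\cA$ have degree $j$ and leading term $p\in R$. The symbol of order $j$ of $\rho_\eta(a)$ does not depend on $\eta$, and it equals
\[
\sigma(p)(u,\xi)=p\big(x(u,\xi)\big).
\]
Here $x(u,\xi)\in\fg^*$ sends $X$ to the value of the covector $\sum_i\xi_i\,du_i$ on the vector field part of $\pi_\lambda(X)$ at $g(u)$. This defines a homomorphism $\sigma:R\to\mC[u,\xi]$. The $du_i$ form a basis of the conormal space to the $B_K$-orbit of $g(u)B^-$, so
\begin{equation}\label{conormal}
\{x(u,\xi):\xi\in\mC^d\}=\big(\fb_K+\Ad_{g(u)}\fb^-\big)^\perp .
\end{equation}
Our aim is to show that $\ker\sigma=J$.

\subsection{Two auxiliary varieties}
Let $W=W_G\times W_K$ be the product of the Weyl groups. The invariants of $x$ and of $x|_\fk$ define a map $\fg^*\to\fa/W$. Put
\[
\sS=\fg^*\times_{\fa/W}\fa,\qquad \sX=\sS/\!/K=\Spec\big(R\otimes_{\mC[\fa]^W}\mC[\fa]\big).
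\]
The scheme-theoretic fibre of $\sX$ over $0\in\fa$ is $\sX_0=\Spec R/J$.

\begin{lemma}\label{normal}
The schemes $\sS$ and $\sX$ are irreducible normal varieties.
\end{lemma}

\begin{proof}
We have $\sS=\sS_G\times_{\fg^*}\sS_K$, where
\[
\sS_G=\fg^*\times_{\fh^*/W_G}\fh^*,\qquad \sS_K=\fg^*\times_{\fh_K^*/W_K}\fh_K^* .
\]
Both are finite and flat over $\fg^*$, so $\sS$ is Cohen--Macaulay. An adjoint quotient map is smooth outside codimension three \cite{Kos}, so $\sS_G$ and $\sS_K$ are smooth in codimension one. They are \'etale over $\fg^*$ away from the zeros of the discriminants $\Delta_G\in S(\fg)^G$ and $\Delta_K\in S(\fk)$, respectively.

Suppose that $\Delta_G$ and $\Delta_K$ have a common irreducible factor $q$. Then $q\in S(\fk)$, and the line $\mC q$ is $G$-stable because $G$ is connected. The smallest subspace $\mathfrak i\subset\fg$ with $q\in S(\mathfrak i)$ is then a nonzero ideal inside $\fk$, which is excluded.

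Thus one of the two covers is \'etale at each codimension one point of $\fg^*$. It follows that $\sS$ is smooth in codimension one, hence normal by Serre's criterion. Being a cone, it is connected and therefore irreducible. Both properties pass to $\sX$.
\end{proof}

Next put $\sB=G/B^-\times K/B_K$ and
\[
\sY=\{(x,gB^-,\kappa B_K)\in\fg^*\times\sB\;:\;x(\Ad_g\fn^-)=0,\ x(\Ad_\kappa\fn_K)=0\}.
\]
The group $K$ acts on $\sY$, and there is a $K$-invariant map
\[
\tau:\sY\to\fa,\qquad \tau(x,gB^-,\kappa B_K)=\big(x\circ\Ad_g|_{\fh},\ x\circ\Ad_\kappa|_{\fh_K}\big).
\]
The scheme $\sY$ is the fibre product over $\fk^*$ of the Grothendieck--Springer varieties of $\fg$ and $\fk$, see \cite[Section 3.1]{CG}. Consequently $(x,\tau):\sY\to\sS$ is projective, and it is an isomorphism over the complement of the root hyperplanes in $\fa$.

For $\theta=(\lambda,\mu)\in\Lambda$, let $\cL_\theta$ be the $K$-equivariant line bundle on $\sB$ whose sections are the functions on $G\times K$ with
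\[
s(gb',\kappa b)=\mu(b)\lambda(b')^{-1}s(g,\kappa).
\]
Its invariant global sections are the functions $f(\kappa^{-1}g)$ with $f\in\cH_\theta$. It is ample if $\theta$ is regular and dominant. We also write $\cL_\theta$ for its pullback to $\sY$.

A torus acting on a variety has only finitely many stabilizers. Let $\mathfrak s$ run over the nonzero Lie algebras of stabilizers of $T_K$ on $\fg^*\times G/B^-$. Let $\fa^\circ\subset\fa$ be the complement of the root hyperplanes and of the finitely many proper subspaces
\[
\{(\lambda,\mu):(\mu-\omega\lambda)|_{\mathfrak s}=0\},\qquad\omega\in W_G .
\]

\begin{lemma}\label{walls}
Suppose that a point of $\sY$ has an infinite reductive stabilizer in $K$, with identity component $T'$. Then its image under $\tau$ is not in $\fa^\circ$. Moreover, $T'$ acts nontrivially on the fibre of $\cL_\theta$ at this point, for every $\theta\in\Lambda\cap\fa^\circ$.
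\end{lemma}

\begin{proof}
We may take the point to be $(x,gB^-,B_K)$. Then $T'\subset B_K$ is a torus. After conjugating in $B_K$ we have $T'\subset T_K$, and its Lie algebra is one of the $\mathfrak s$. Since $g^{-1}T'g\subset B^-$, we can choose the representative $g$ with $T'\subset gTg^{-1}$. The maximal tori $T$ and $gTg^{-1}$ are conjugate in the centralizer of $T'$. So $g=c\dot\omega$, where $c$ centralizes $T'$ and $\dot\omega$ represents some $\omega\in W_G$.

If $(\lambda,\mu)$ is the value of $\tau$, then $\lambda(\omega^{-1}H)=x(H)=\mu(H)$ for $H\in\mathfrak s$. This is the first claim. For $\theta=(\lambda',\mu')$, the algebra $\mathfrak s$ acts on the fibre of $\cL_\theta$ by $\pm(\mu'-\omega\lambda')|_{\mathfrak s}$. This gives the second.
\end{proof}

\subsection{Faithfulness}

\begin{proposition}\label{symbol}
One has $\ker\sigma=J$, and $R/J$ is a domain of dimension $2d$.
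\end{proposition}

\begin{proof}
\emph{Step 1: a quotient of $\sY$.}
By Lemma \ref{harm} we can choose $\theta\in\Sigma\cap\fa^\circ$. Then $\cL_\theta$ is ample. Let $\sY^{ss}$ be the open set of points where some invariant section of a positive power of $\cL_\theta$ does not vanish. It has a good quotient $\sM=\sY^{ss}/\!/K$, and the induced map $\Phi:\sM\to\sX$ is projective \cite{MFK}. Since $\cH_\theta\ne0$,
\begin{equation}\label{zero}
(0,b)\in\sY^{ss}\quad\text{for all $b$ in a dense open subset of $\sB$.}
\end{equation}
A closed orbit in $\sY^{ss}$ is affine, so its stabilizer is reductive by Matsushima's criterion. The stabilizer acts trivially on the fibre of a power of $\cL_\theta$, so it is finite by Lemma \ref{walls}. Every orbit closure contains a closed orbit. Therefore all stabilizers on $\sY^{ss}$ are finite, and the fibres of $\sY^{ss}\to\sM$ are single orbits.

\emph{Step 2: $\tau$ is smooth on $\sY^{ss}$.}
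Consider $\tilde\fg=\{(x,gB^-):x(\Ad_g\fn^-)=0\}$. It is smooth over $\fh^*$. Its fibres are the twisted cotangent bundles of $G/B^-$, which are symplectic with moment map $x$. A moment map is a submersion at points with finite stabilizer. So the map $\tilde\fg\to\fh^*\times\fb_K^*$ is smooth at every point with finite stabilizer in $B_K$.

Now $\sY=K\times^{B_K}\sY'$, where $\sY'$ is the preimage of $\fh^*\times(\fb_K/\fn_K)^*=\fa$ under this map. Hence $\tau$ is smooth on $\sY^{ss}$, of relative dimension
\[
2\dim N-\dim B_K+\dim N_K=2d+\dim K .
\]

\emph{Step 3: $\Phi$ is birational.}
By Step 2, the part of $\sY^{ss}$ above $\fa^\circ$ is dense in $\sY^{ss}$. It is a nonempty open subset of $\sS$. So $\sM$ is an irreducible variety of dimension $2d+\ell$, and $\Phi$ is dominant.

Above a point of $\fa^\circ$, the fibres of $\sY$ and $\sS$ coincide and are affine. By Matsushima's criterion and the first claim of Lemma \ref{walls}, the closed orbits in such a fibre have finite stabilizers. Hence all its orbits are closed. Above $\fa^\circ$, the points of both $\sM$ and $\sX$ are therefore orbits, and $\Phi$ is injective there.

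So $\Phi$ is projective and birational. As $\sX$ is normal, Zariski's main theorem shows that $\Phi$ is surjective with connected fibres. It also shows that $\Phi$ is an isomorphism over a neighbourhood of any point with finite fibre.

\emph{Step 4: the fibre over zero.}
The fibre $\sY_0^{ss}$ of $\tau$ is smooth. Hence the scheme-theoretic fibre $\sM_0=\sY_0^{ss}/\!/K$ is normal of pure dimension $2d$. It is connected, because $\sX_0$ is a cone and $\Phi$ is proper with connected fibres. So $\sM_0$ is irreducible. Since $K$ is connected, $\sY_0^{ss}$ is connected, and thus irreducible as well.

The image $\sX_0=\Phi(\sM_0)$ is irreducible of dimension at most $2d$. It is cut out of $\sX$ by $\ell$ equations, so its dimension is exactly $2d$. The fibre of $\Phi$ over a general point of $\sX_0$ is therefore finite. Near such a point $\sX_0$ is isomorphic to $\sM_0$, so $\sX_0$ is generically reduced.

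The ring $R$ is Cohen--Macaulay \cite{HR}, and $\dim R=\dim\sX=2d+\ell$. The $\ell$ generators of $J$ thus form a regular sequence, and $R/J$ has no embedded primes. We conclude that $R/J$ is a domain.

\emph{Step 5: the kernel.}
By \eqref{conormal}, the forms $x(u,\xi)$ make up the fibre of $\tau^{-1}(0)$ over the point $(g(u)B^-,B_K)$ of $\sB$. In particular $J\subset\ker\sigma$. The $B_K$-orbits of the points $g(u)B^-$ fill the open set $w_1\cdots w_r\neq0$ of $N$. So the $K$-orbits of the points $(g(u)B^-,B_K)$ fill a dense open set $\sB^\circ\subset\sB$.

If $\sigma(p)=0$, then $p$ vanishes on the part of $\sY_0^{ss}$ above $\sB^\circ$. This part is open, and it is nonempty by \eqref{zero}. By irreducibility, $p$ vanishes on $\sY_0^{ss}$, which maps onto the reduced scheme $\sX_0$. Hence $p\in J$.
\end{proof}

\begin{theorem}\label{faithful}
For every $\eta\in\fa$, the kernel of $\rho_\eta$ is exactly $I_\eta$. Thus $\rho_\eta$ is a faithful realization of $\cA_\eta$ by differential operators with polynomial coefficients in $d$ variables. Moreover $\cA=E\oplus I_\eta$ and $\gr\cA_\eta=R/J$, so $\cA_\eta$ is a Noetherian domain of Gelfand--Kirillov dimension $2d$.
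\end{theorem}

\begin{proof}
The leading term of a nonzero element $a\in E$ is not in $J$. By Proposition \ref{symbol}, $\rho_\eta(a)$ is nonzero and has order exactly $\deg a$. Since $\rho_\eta(I_\eta)=0$, all claims follow from \eqref{span}.
\end{proof}

\section{Connection with the Weyl skew field}

We now recover the variables $v_j$ and the derivatives $\partial_{v_j}$ as quotients of operators in the model. For the variables we use a form of the Wigner--Eckart theorem.

\begin{lemma}\label{WE}
For every nonzero $f\in F$ and every $\eta\in\fa$ there are $a_1,a_2\in\cA$ with $\rho_\eta(a_2)\neq0$ and $\rho_\eta(a_1)=\rho_\eta(a_2)\circ f$.
\end{lemma}

\begin{proof}
Write $f=\tilde s_1/\tilde s_2$ with $s_1,s_2\in\cH_\theta$. For $\zeta\in\Sigma$, let $V_\zeta$ be the irreducible $L$-module with highest weight vector $\bv_\zeta$. For $\phi\in\cH_\zeta$, let $\iota_\phi:V_\zeta\to\mC[G]$ be the $L$-map with $\bv_\zeta\mapsto\phi$.

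Choose maximal compact subgroups $K_c\subset G_c$. Restriction to $G_c$ gives a complex conjugation and an $L^2$ inner product on $\mC[G]$. Let $(e_j)$ be an orthonormal basis of $V_\theta$ for an inner product invariant under $K_c\times G_c$. Let $\Omega$ be the Casimir of $\fl$ for a nondegenerate invariant form, and let $c(\zeta)=\chi_\zeta(\Omega)$. With $\nu$ running over the weights of $V_\theta$ other than $\theta$, put
\[
P(t,\eta)=\prod_{\nu}\big(t-c(\eta+\nu)\big),\qquad\delta(\eta)=P\big(c(\eta+\theta),\eta\big).
\]
The factors of $\delta$ have linear parts $2(\eta,\theta-\nu)$, so $\delta$ is a nonzero polynomial. Define
\[
a_i(\eta)=\sum_j\overline{\iota_{s_2}(e_j)}\circ P(\Omega,\eta)\circ\iota_{s_i}(e_j)\in\cD(G),\qquad i=1,2 .
\]
These operators are invariant under $K_c\times G_c$, so they lie in $\cA$. They are polynomial in $\eta$, and their degrees are bounded by some integer $e$.

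Let $\eta\in\Sigma$. The module $V_\theta\otimes V_\eta$ contains $V_{\theta+\eta}$ once. Let $\mathrm{pr}$ be the projection onto it, normalized by $\bv_\theta\otimes\bv_\eta\mapsto\bv_{\theta+\eta}$. The other components have highest weights $\eta+\nu$ and are annihilated by $P(\Omega,\eta)$. For $\phi\in\cH_\eta$ we therefore have
\begin{equation}\label{action}
a_i(\eta)\phi=\delta(\eta)\sum_j\overline{\iota_{s_2}(e_j)}\;\iota_{s_i\phi}\big(\mathrm{pr}(e_j\otimes\bv_\eta)\big).
\end{equation}
The last factor is the orthogonal projection of $\iota_{s_i}(e_j)\phi$ onto the isotypic component of type $V_{\theta+\eta}$. Hence
\[
\langle a_2(\eta)\phi,\phi\rangle=\delta(\eta)\sum_j\big\|\iota_{s_2\phi}\big(\mathrm{pr}(e_j\otimes\bv_\eta)\big)\big\|^2 ,
\]
which is nonzero if $\phi\neq0$ and $\delta(\eta)\neq0$. So $\rho_\eta(a_2(\eta))$ is nonzero for some $\eta$, and thus for all $\eta$ in a dense open subset of $\fa$.

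The right side of \eqref{action} depends on $i$ and $\phi$ only through the product $s_i\phi$. Consequently the operator
\[
Q_\eta=\rho_\eta(a_1(\eta))-\rho_\eta(a_2(\eta))\circ f
\]
annihilates $\tilde s_2\tilde\psi$ for all $\psi\in\cH_{\eta-\theta}$. By Lemma \ref{harm}, we can write $v_j=\tilde t_j/\tilde t_0$ with $t_0,\dots,t_d$ in a single space $\cH_{\theta'}$. Let $\eta=\theta+e\theta'+\zeta$ with $\zeta\in\Sigma$, and let $0\ne\psi_0\in\cH_\zeta$. Then $Q_\eta$ annihilates $\tilde s_2\tilde\psi_0\tilde t_0^{\,e}v^b$ for all $b\in\mZ_{\geq0}^d$ with $|b|\le e$. As its order is at most $e$, it is zero. These $\eta$ are Zariski dense, so $Q_\eta=0$ for all $\eta$.

It remains to treat the values of $\eta$ at which $\rho_\eta(a_2(\eta))$ vanishes. Consider the linear map
\[
E_e\oplus E_e\to\cD_F,\qquad(a_1,a_2)\mapsto\rho_\eta(a_1)-\rho_\eta(a_2)\circ f .
\]
Its source is finite-dimensional and it depends polynomially on $\eta$. By \eqref{span} and the above, it has a nonzero kernel for $\eta$ in a dense set. Its maximal minors therefore vanish identically, and it has a nonzero kernel for every $\eta$. By Theorem \ref{faithful}, $\rho_\eta$ is injective on $E$. So any nonzero element of the kernel satisfies $\rho_\eta(a_2)\ne0$.
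\end{proof}

\begin{theorem}\label{field}
For every $\eta\in\fa$, the map $\rho_\eta$ induces an isomorphism
\[
\Frac\cA_\eta\cong\Frac\mC[v_1,\dots,v_d][\partial_{v_1},\dots,\partial_{v_d}].
\]
For the tensor products of Section \ref{tensor}, the model thus generates the whole Weyl skew field in $u_1,\dots,u_d$.
\end{theorem}

\begin{proof}
Let $\mathcal Q\subset\Frac\cD_F$ be the skew field of fractions of $\rho_\eta(\cA)$. It contains $F$ by Lemma \ref{WE}. The derivations $\sum_if_i\partial_{v_i}$ that lie in $\mathcal Q$ form a vector space $V$ over $F$. We identify them with their symbols, which are linear forms in the momenta.

Let $\rho_\eta(a)$ have order $j\ge1$. Taking $j-1$ commutators with the $v_i$ gives operators in $\mathcal Q$ of order at most one. Their first order symbols are the partial derivatives of order $j-1$, in the momenta, of the symbol of $\rho_\eta(a)$. All these derivatives thus lie in $V$, so the symbol lies in the symmetric algebra $S_F(V)$.

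It follows that $\sigma(R)\subset S_F(V)$. Comparing transcendence degrees and using Proposition \ref{symbol}, we find $2d\le d+\dim_FV$. Hence $\mathcal Q$ contains every $\partial_{v_i}$.
\end{proof}

\section{The number of variables}

\subsection{Faithful realizations}
Let $\cD_m^{\rm mer}$ be the algebra of differential operators with meromorphic coefficients on a connected open subset of $\mC^m$. Growth estimates give no lower bound on $m$, since the coefficient field has infinite transcendence degree. We use chains of centralizers instead, together with the standard symbol calculus of microlocal analysis.

\begin{theorem}\label{minimal}
Let $\eta\in\fa$ be arbitrary. If $\cA_\eta$ embeds in $\Frac\cD_m^{\rm mer}$, then $m\geq d$.
\end{theorem}

\begin{proof}
The embedding extends to $\Frac\cA_\eta$. By Theorem \ref{field}, $\Frac\cD_m^{\rm mer}$ then contains $d$ mutually commuting canonical pairs. List their members as $c_1,\dots,c_{2d}$. The partner $c_j'$ of $c_j$ commutes with every $c_i$ for $i\ne j$, while $[c_j,c_j']$ is a nonzero scalar.

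Consider formal Laurent series in $\hbar$ whose coefficients are meromorphic functions of $(z,\xi)$, with the product
\[
a\star b=\sum_\alpha\frac{\hbar^{|\alpha|}}{\alpha!}\,\partial_\xi^\alpha a\;\partial_z^\alpha b .
\]
They form a skew field, in which $\Frac\cD_m^{\rm mer}$ embeds by $\partial_{z_i}\mapsto\xi_i/\hbar$. The inverse of an operator has holomorphic coefficients away from the poles of the operator and the zeros of its principal symbol. After multiplying by powers of $\hbar$, we may therefore assume that all $c_j$ lie in $\mathcal O(U)[[\hbar]]$ for a nonempty open set $U\subset\mC^{2m}$.

For an open set $U'\subset U$, let $Z_j(U')$ be the centralizer of $c_1,\dots,c_j$ in $\mathcal O(U')[[\hbar]]$. Write $a^0$ for the coefficient of $\hbar^0$ in $a$. Let $n_j$ be the largest number $s$ for which there exist $U'$ and $b_1,\dots,b_s\in Z_j(U')$ with $db_1^0,\dots,db_s^0$ linearly independent at some point. Then
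\[
2m\ge n_0\ge n_1\ge\dots\ge n_{2d}\ge0 .
\]
It suffices to show that $n_{j-1}>n_j$ for all $j$.

Suppose that $n_{j-1}=n_j=s$, and choose $b_1,\dots,b_s\in Z_j(U')$ as above. Shrink $U'$ to a polydisc in local coordinates whose first $s$ members are the $b_i^0$. Let $a\in Z_{j-1}(U')$. By maximality of $s$, the form $da^0$ is everywhere a combination of the $db_i^0$. Hence $a^0=\varphi(b_1^0,\dots,b_s^0)$ for a holomorphic function $\varphi$. Near each point of $U'$ put
\[
\varphi(b)=\frac1{(2\pi i)^s}\oint\varphi(t)\,(t_1-b_1)^{-1}\star\dots\star(t_s-b_s)^{-1}\,dt_1\cdots dt_s ,
\]
integrating over small circles around the values of the $b_i^0$. If $s=0$, this is just the constant $a^0$.

Each coefficient of the product of resolvents is a polynomial in the $(t_i-b_i^0)^{-1}$ over $\mathcal O(U')$. So each coefficient of $\varphi(b)$ is a finite $\mathcal O(U')$-linear combination of derivatives of $\varphi$ evaluated at $b^0$. In particular $\varphi(b)$ is defined on all of $U'$, and $\varphi(b)^0=a^0$. It belongs to $Z_j(U')$, because the integrand commutes with $c_1,\dots,c_j$. We have shown that
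\[
Z_{j-1}(U')=Z_j(U')+\hbar Z_{j-1}(U').
\]
By iteration, $[a,c_j]$ is divisible by every power of $\hbar$, and hence zero, for all $a\in Z_{j-1}(U')$. Taking $a=c_j'$ gives a contradiction.
\end{proof}

The theorem also covers difference operators with rational coefficients in $m$ variables, as used in \cite{DV}. Indeed, these embed in $\cD_m^{\rm mer}$ by sending the $i$-th variable to $z_i\partial_{z_i}$ and its unit shift to $z_i^{-1}$.

\subsection{Arbitrary realizations}
For special $\eta$, faithfulness cannot be dropped from Theorem \ref{minimal}. For instance, if $k=0$ in Section \ref{tensor}, then $\Pi_0=\mC$ is a realization without any variables. We show that this does not happen generically.

Fix a countable field $\Bbbk\subset\mC$ over which $G$, $K$ and the chosen subgroups are defined and split. Call $\eta$ \emph{generic} if its coordinates in a basis of $\Lambda$ are algebraically independent over $\Bbbk$. This excludes countably many hypersurfaces. If $\eta$ is generic, then so is every point of $\eta+\Lambda$. For $d=0$ we have $\cA_\eta=\mC$, so we assume $d\geq1$ in the proofs below.

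\begin{lemma}\label{primes}
For every $\eta$, the algebra $\cA_\eta$ has finitely many prime ideals.
\end{lemma}

\begin{proof}
We use a theorem of Losev \cite[Appendix A]{ES}: a nonnegatively filtered algebra has finitely many prime ideals if its associated graded algebra is the coordinate ring of an affine Poisson variety with finitely many symplectic leaves. We verify this condition for $\sX_0$, using the usual stratification by orbit types.

The points of $\sX_0$ are the closed orbits $Kx\subset\fg^*$ with $x$ and $x|_\fk$ nilpotent. For nilpotent orbits $O\subset\fg^*$, $O'\subset\fk^*$ and a reductive subgroup $H\subset K$, consider the constructible set
\[
\{x\in O\;:\;x|_\fk\in O',\ Kx\text{ is closed},\ K_x=H\}.
\]
Only finitely many conjugacy classes of $H$ occur \cite{Lu}, so the images of finitely many such sets cover $\sX_0$.

Let $\dot x$ be tangent at $x$ to a smooth subvariety of one of these sets. Then $\dot x$ is $H$-fixed, $\dot x\in\fg\cdot x$ and $\dot x|_\fk\in\fk\cdot x|_\fk$. As $H$ is reductive, we can write
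\[
\dot x=X\cdot x+Y\cdot x,\qquad X\in\fk^H,\quad Y\in\fg^H,\quad(Y\cdot x)|_\fk=0 .
\]
The last condition says that $Y$ is conormal to $Kx$ at $x$. So $Y$ extends to a $K$-invariant section of the conormal bundle of this closed orbit. By reductivity, the section lifts to an invariant $p\in R$ in the ideal of the orbit, with $d_xp=Y$. Hence the image of $\dot x$ in $\sX_0$ is the value of the Hamiltonian vector field of $\pm p$.

Every irreducible closed Poisson subvariety of $\sX_0$ is dominated by a smooth subvariety as above. By generic smoothness, Hamiltonian vector fields span its general tangent space. So it has a dense open leaf, whose complement is a Poisson subvariety of smaller dimension. Induction on the dimension shows that there are finitely many leaves.
\end{proof}

\begin{lemma}\label{uniform}
There is a nonzero $a_*\in\cA$ which, for every generic $\eta$, lies in every prime ideal of $\cA$ strictly containing $I_\eta$.
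\end{lemma}

\begin{proof}
Choose $E$, a basis $(e_j)$ of $E$, and generators $z_1,\dots,z_\ell$ of $Z(\fl)$, all defined over $\Bbbk$. Let $P_\eta$ be the intersection of the primes strictly containing $I_\eta$, with $P_\eta=\cA$ if there are none. By Theorem \ref{faithful} and Lemma \ref{primes}, we have $P_\eta\ne I_\eta$, so $P_\eta\cap E\neq0$.

Field automorphisms of $\mC$ over $\Bbbk$ act on $\cA$ by ring automorphisms. They permute the ideals $I_\eta$, and hence the $P_\eta$. Fix a generic $\eta$ and put $t_i=\chi_\eta(z_i)$. The subspace $P_\eta\cap E$ is stable under all automorphisms of $\mC$ over $\Bbbk(t_1,\dots,t_\ell)$, so it is defined over that field. It thus contains a nonzero vector $\sum_jp_j(t)e_j$, where the $p_j$ are polynomials over $\Bbbk$.

Put $a_*=\sum_jp_j(z)e_j$. This element is congruent to that vector modulo $I_\eta$, so it is nonzero and lies in $P_\eta$. The automorphisms of $\mC$ over $\Bbbk$ fix $a_*$ and act transitively on the generic points. Hence $a_*\in P_{\eta'}$ for all generic $\eta'$.
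\end{proof}

\begin{theorem}\label{simple}
For generic $\eta$, the algebra $\cA_\eta$ is simple. Consequently, a homomorphism $\cA_\eta\to\Frac\cD_m^{\rm mer}$ exists if and only if $m\ge d$.
\end{theorem}

\begin{proof}
The second claim follows from the first by Theorems \ref{model} and \ref{minimal}.

Write $\cD=\cD(G)$ and $\cU=\cU(\fl)$. For $\zeta\in\eta+\Lambda$, let $M_\zeta$ be the Verma module of $\fl$ with highest weight vector $\bv_\zeta$. These modules are simple and have distinct central characters. The tensor product of one of them with a finite-dimensional $L$-module is a direct sum of such modules. The same is then true of $\cD\otimes_\cU M_\zeta$ and of its quotients, viewed as $\fl$-modules.

The weight $\zeta$ is regular and dominant. By \cite[Theorem 5.9]{BG}, the functor $-\otimes_\cU M_\zeta$ is therefore fully faithful on Harish-Chandra bimodules annihilated on the right by $\ker\chi_\zeta$. For an ideal $P\supset I_\zeta$ of $\cA$, the bimodule $\cD/\cD P$ is a union of such bimodules, and its space of $L$-invariants is $\cA/P$. Considering homomorphisms from $\cU/\cU\ker\chi_\zeta$, we obtain a bijection
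\begin{equation}\label{BG}
\cA/P\to\big((\cD/\cD P)\otimes_\cU M_\zeta\big)_\zeta,\qquad a\mapsto a\otimes\bv_\zeta .
\end{equation}
Here and below, the outer subscript $\zeta$ denotes the space of highest weight vectors of weight $\zeta$.

Suppose now that $I_\eta\subsetneq P\subsetneq\cA$ for an ideal $P$. By \eqref{BG}, the cyclic $\cD$-module $(\cD/\cD P)\otimes_\cU M_\eta$ is nonzero. Let $\cN$ be a simple quotient. It is generated by a vector $\bv$ with $P\bv=0$. We claim that $a_*$ annihilates $\cN_\zeta$ for every $\zeta\in\eta+\Lambda$.

A nonzero $\bv'\in\cN_\zeta$ defines a surjection $\cD\otimes_\cU M_\zeta\to\cN$, which splits over $\fl$. Applying \eqref{BG} to the ideal $I_\zeta$, we get $\cN_\zeta=\cA\bv'$. So $\cN_\zeta$ is a simple $\cA$-module, and its annihilator is a prime ideal $P'\supset I_\zeta$.

Choose a finite sum $\mathcal E$ of $L$-isotypic components of $\cD$ with $\bv'\in\mathcal E\bv$. Since $\gr\mathcal E$ is a finitely generated module over $\mC[T^*G]^L=R$, the $\cA$-bimodule $\mathcal E$ is finitely generated on each side. The left module $\cN_\zeta$ is a subquotient of $\mathcal E/\mathcal EP$. Two algebras have the same Gelfand--Kirillov dimension if they admit a bimodule that is faithful and finitely generated on each side \cite[Lemma 5.3 and Corollary 5.4]{KL}. Applying this to $\mathcal E/\mathcal EP$ gives
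\[
\GK\cA/P'\le\GK\cA/P<2d=\GK\cA_\zeta .
\]
The strict inequality holds because $\gr(\cA/P)$ is a proper quotient of the domain $R/J$. Thus $P'\ne I_\zeta$, and $a_*\in P'$ by Lemma \ref{uniform}. This proves the claim.

The spaces $\cN_\zeta$ generate $\cN$ over $\fl$, and $a_*$ commutes with $\fl$. So $a_*\cN=0$. This is impossible, because $a_*\neq0$ and the algebra of differential operators on the smooth irreducible affine variety $G$ is simple.
\end{proof}

\section{Conclusions and outlook}

The realization of \cite{DIV} is the first case of a general fact. For every reductive pair and all values of the Casimirs, the number of missing labels is the least number of variables in a faithful differential realization of the centralizer. The substitution \eqref{recipe} attains this minimum with polynomial coefficients.

Two questions are not settled here. We have proved that $\cA_\eta$ is simple for generic $\eta$, but we have not determined the exact set of parameters for which smaller, necessarily unfaithful, realizations exist. It would also be interesting to have analogous models by $q$-difference operators for the diagonal centralizers of quantum groups.

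\end{document}
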